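\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[ruled,linesnumbered,algo2e,vlined]{algorithm2e}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\enc}[1]{\langle #1\rangle}
\newcommand{\cut}[2]{\langle\!\langle #1\rangle\!\rangle_{#2}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\Tree}{\mathcal{T}}
\newcommand{\PDAWG}{\mathsf{PDAWG}}
\newcommand{\RPos}{\mathsf{RPos}}
\newcommand{\trans}{\mathsf{trans}}
\newcommand{\child}{\mathsf{child}}
\newcommand{\len}{\mathsf{len}}
\newcommand{\In}{\mathsf{In}}
\newcommand{\Null}{\mathsf{Null}}
\newcommand{\sink}{\mathit{sink}}
\newcommand{\occ}{\mathit{occ}}
\newcommand{\ta}{\mathtt{a}}
\newcommand{\tb}{\mathtt{b}}
\SetArgSty{textup}

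\title{Parameterized DAWGs:\\ a short proof of online construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{parameterized match} (\emph{p-match}) between strings over $\Sigma\cup\Pi$ is an equality up to a one-to-one renaming of the characters of $\Pi$.
Nakashima et al.\ introduced the \emph{parameterized directed acyclic word graph} (\emph{PDAWG}) as an index for p-matching.
They proved that for a text of length $n\ge3$ it has at most $2n-1$ nodes and $3n-4$ edges, and that it can be built online in $O(n|\Pi|\log(|\Pi|+|\Sigma|))$ time and $O(n)$ space.
We give a short, self-contained proof of these results.
A single elementary lemma describes how parameterized strings differ from ordinary ones, and it yields both the transition rule and the time bound.
As a byproduct, a small change of representation lowers the construction time to $O(n\log(|\Pi|+|\Sigma|))$, which answers their question of whether the earlier bound is tight.
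\end{abstract}

\section{Introduction}

In the \emph{parameterized matching problem} of Baker~\cite{Baker93,Baker96}, strings consist of static characters from $\Sigma$ and parameter characters from $\Pi$.
One looks for the substrings of a text $T$ that become equal to a pattern $P$ after a one-to-one renaming of parameters.
The classical index for this problem is the parameterized suffix tree~\cite{Baker93}, which can be built in $O(n\log(|\Pi|+|\Sigma|))$ time for a text of length $n$~\cite{Kosaraju95,Shibuya04}.

Nakashima et al.~\cite{Nak20,Nak22} extended the DAWG~\cite{Blumer85,Crochemore86} to this setting.
Their main theorem is the last of the following three statements (Theorems~3, 4 and~7 in the arXiv version of~\cite{Nak22}).
\begin{enumerate}
\item[(1)] $\PDAWG(T)$ reports the $\occ$ p-matches of $P$ in $O(|P|\log(|\Pi|+|\Sigma|)+\occ)$ time.
\item[(2)] For $n\ge3$ it has at most $2n-1$ nodes and $3n-4$ edges, and both bounds are tight.
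\item[(3)] It can be built online from left to right in $O(n|\Pi|\log(|\Pi|+|\Sigma|))$ time and $O(n)$ space, on a pointer machine.
\end{enumerate}
Their proof of~(3), the only one we know of, describes an update by six lemmas.
These include a formula for the length of the longest repeated suffix and separate rules for three families of edges.
The running time is then obtained from a duality with parameterized suffix trees and from Baker's bound on bad suffix links~\cite[Lemma~1]{Baker96}.
This paper proves (1)--(3) from the definitions, with the following simplifications.

Firstly, the update is reorganized.
We find the longest repeated suffix by trying lengths one at a time, as in Ukkonen's algorithm~\cite{Ukkonen95}, so no formula is needed.
We also split the old node \emph{before} attaching the new sink.
Every remaining change to the edges is then an instance of one assignment, made in one loop.

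Secondly, one lemma (Lemma~\ref{lem:key}) accounts for the effect of parameters.
It is a local form of Baker's observation on bad suffix links, and its proof takes a few lines.
It gives the transition rule of Nakashima et al., and it gives the running time by showing that each text position can ``die'' only once.
Neither the duality nor their auxiliary pseudo-PDAWG is needed.

Thirdly, the bound $3n-4$ follows from their count of the leaves of a trie once one more term is kept.
This replaces their classification of the texts with $2n-1$ nodes.

Our analysis also shows that the factor $|\Pi|$ in~(3) can be removed, which was left open in~\cite{Nak22}.
For this we split sorted sets of incoming edges, as Inenaga~\cite{Inenaga20} did for DAWGs of several ordinary strings.
For a different index, the parameterized Burrows--Wheeler transform, Iseri et al.~\cite{Iseri24} reduced a factor $|\Pi|$ in online construction to $\log|\Pi|$ by other methods.

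Section~\ref{sec:prelim} fixes the notation.
Section~\ref{sec:pdawg} proves (1) and~(2), and Section~\ref{sec:online} proves~(3).
The faster construction is in Section~\ref{sec:faster}, on which nothing else depends.

\section{Preliminaries}\label{sec:prelim}

\subsection{Definitions and notation}

Let $\Sigma$ and $\Pi$ be disjoint ordered alphabets, and call a string over $\Sigma\cup\Pi$ a \emph{p-string}.
We write $S[i:j]$ for the substring from position $i$ to position $j$, which is the empty string $\varepsilon$ if $i>j$.
Two p-strings \emph{p-match} if a permutation of $\Pi$ turns one into the other.

Let $\calN=\{1,2,\dots\}\cup\{\infty\}$, taken disjoint from $\Sigma$.
The \emph{prev-encoding} $\enc{S}$ replaces each parameter in $S$ by the distance to its previous occurrence, or by $\infty$ if there is none~\cite{Baker93,KimCho21}.
For example, $\enc{\mathtt{xaxay}}=\infty\ta2\ta\infty$ when $\ta$ is static and $\mathtt{x},\mathtt{y}$ are parameters.
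Two p-strings p-match exactly when their encodings are equal.
An encoding of a p-string is a \emph{pv-string}.

If $S'$ is a suffix of $S$, we call $\enc{S'}$ a \emph{pv-suffix} of $\enc{S}$ and write $\enc{S'}\preceq\enc{S}$.
A pv-string $z$ has exactly one pv-suffix of each length $0,\dots,|z|$.
For $a\in\Sigma\cup\calN$, the \emph{truncation} $\cut{a}{\ell}$ is $\infty$ if $a\in\calN$ and $a>\ell$, and is $a$ otherwise.
The following two properties restate the definition of the encoding.
\begin{enumerate}
\item[(P1)] The nonempty pv-suffixes of a pv-string $za$ are the strings $x\cut{a}{|x|}$ with $x\preceq z$.
\item[(P2)] If $\enc{S}\,b$ is a pv-string and $b$ is a finite number, then $b\le|S|$, and $S[|S|+1-b]$ is the last occurrence in $S$ of some parameter.
\end{enumerate}

\subsection{The indexing structure}

Let $w$ be a pv-string.
The \emph{end positions} of a pv-string $x$ form the set
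\[
\RPos(x)=\{\,j\in\{0,\dots,|w|\}\mid x\preceq w[1:j]\,\}.
\]
We call $x$ a \emph{factor} of $w$ if this set is nonempty.
Factors with the same end positions are \emph{equivalent}.
They are pv-suffixes of a common prefix of $w$, so each class has a unique longest member, by which we name the class.

\begin{defn}[PDAWG~\cite{Nak22}]
The set $V$ of \emph{nodes} of $\PDAWG(w)$ consists of the longest members of the classes.
Let $N(x)$ be the node equivalent to a factor $x$.
The set $E$ of \emph{edges} consists of the triples $(u,b,N(ub))$ such that $u\in V$, $b\in\Sigma\cup\calN$, and $ub$ is a factor; we call $b$ a \emph{label} of $u$.
The \emph{suffix link} of a node $v\ne\varepsilon$ is $F(v)=N(x)$, where $x$ is the longest pv-suffix of $v$ not equivalent to $v$.
For a p-string $T$ we put $\PDAWG(T)=\PDAWG(\enc{T})$.
\end{defn}

We add a dummy node $\top$ of length $-1$ and put $F(\varepsilon)=\top$.
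A node $u$ is stored as a record holding $\len(u)=|u|$, the pointer $F(u)$, and a balanced search tree of its edges, with static labels ordered before numbers.
The target of its edge labeled $b$ is written $\child(u,b)$.
By (P2), a node has at most $|\Sigma|+|\Pi|+1$ labels, so a search or an insertion takes $O(\log(|\Pi|+|\Sigma|))$ time.
Within the same time per character, a search tree of last occurrences computes the prev-encoding online.
All algorithms below run on a pointer machine whose records can hold characters and lengths.
In time bounds, $|\Pi|$ and all logarithms are read as at least~$1$.

\section{Parameterized directed acyclic word graphs}\label{sec:pdawg}

\subsection{The tree of factors}

Let $\Tree(w)$ be the tree on the factors of $w$ in which the parent of $x\ne\varepsilon$ is its pv-suffix of length $|x|-1$.
Its root is $\varepsilon$, its ancestor relation is $\preceq$, and it is the union of the paths from the root to the prefixes of $w$.
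The first two lemmas are the familiar picture for ordinary strings~\cite{Weiner73,Blumer85}.

\begin{lemma}\label{lem:tree}
A factor is a node if and only if it is a prefix of $w$ or has at least two children in $\Tree(w)$.
Moreover, $N(x)$ is the unique highest node in the subtree of $x$, and $F(v)$ is the nearest proper ancestor of $v\neq\varepsilon$ that is a node.
\end{lemma}
\begin{proof}
The set $\RPos(x)$ is the disjoint union of the nonempty sets $\RPos(x')$ over the children $x'$ of $x$, together with $\{|x|\}$ if $x$ is a prefix.
Hence $x$ is equivalent to a child exactly when $x$ is not a prefix and has only one child.
Equivalent factors lie on one root path, along which the sets of end positions only shrink.
So the classes are the paths formed by joining every such $x$ to its only child, and the nodes are the lower ends of these paths.
All three claims follow.
\end{proof}

When we pass from $w$ to a pv-string $wa$, we write $V',N',F'$ for the objects belonging to $wa$.

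\begin{lemma}\label{lem:append}
Let $y$ be the longest pv-suffix of $wa$ that is a factor of $w$.
Then $V'=V\cup\{y,wa\}$ and $F'(wa)=y$.
If $y\notin V$, then $y$ is inserted into the suffix link of $N(y)$, and no other link changes.
For every factor $x$ of $wa$,
\[
N'(x)=\begin{cases}
wa & \text{if $x\preceq wa$ and $|x|>|y|$,}\\
y & \text{if $x\preceq wa$ and $|F'(y)|<|x|\le|y|$,}\\
N(x) & \text{otherwise.}
\end{cases}
\]
\end{lemma}
\begin{proof}
We obtain $\Tree(wa)$ from $\Tree(w)$ by attaching below $y$ a path that ends in the one new prefix $wa$.
Either $y$ was a leaf, and hence a prefix, or it now has at least two children.
No other old factor gains a child.
Now read off the claims from Lemma~\ref{lem:tree}.
\end{proof}

For ordinary strings, deleting the last character of a node gives a node.
The next lemma says how this can fail in the presence of parameters.

\begin{lemma}\label{lem:key}
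Suppose that $xc\in V'$ and $x\notin V$, where $c$ is a character.
Then $x$ has a single child $x'$ in $\Tree(w)$, we have $c=\infty$, and $x'b$ is a factor of $wa$ for $b=|x|+1$.
\end{lemma}
\begin{proof}
Deleting the last character of a factor of $wa$ gives a factor of $w$.
So $x$ is a factor of $w$, and by Lemma~\ref{lem:tree} it is not a prefix and has a single child $x'$.
Then $xc$ is not a prefix of $wa$, so it has two children in $\Tree(wa)$.
By (P1) they are $x'b_1$ and $x'b_2$, with $b_1\ne b_2$ and $\cut{b_1}{|x|}=\cut{b_2}{|x|}=c$.
This forces $c=\infty$ and $b_1,b_2>|x|$.
One of $b_1,b_2$ is finite, and by (P2) it is at most $|x'|=|x|+1$.
\end{proof}

\subsection{Pattern matching with PDAWGs}

A PDAWG stores edges only for the longest member of each class.
The following rule, due to Nakashima et al.~\cite{Nak22}, recovers the transitions of the other members.

\begin{lemma}\label{lem:trans}
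Let $x$ be a factor of length $\ell$, let $u=N(x)$, and let $c\in\Sigma\cup\calN$.
Let $B$ be the set of labels $b$ of $u$ with $\cut{b}{\ell}=c$.
Then $xc$ is a factor if and only if $B\ne\emptyset$.
In that case, for $v=\child(u,\min B)$, we have $N(xc)=F(v)$ if $|F(v)|>\ell$, and $N(xc)=v$ otherwise.
\end{lemma}
\begin{proof}
By (P1), the characters that extend a factor $z$ to a factor are the $\cut{w[j+1]}{|z|}$ with $j\in\RPos(z)$ and $j<|w|$.
Since $\RPos(x)=\RPos(u)$ and $\ell\le|u|$, those for $x$ are the truncations of those for $u$.
This is the first claim.

Let $b=\min B$.
Since $xc\preceq ub\preceq v$, the node $N(xc)$ is the highest node on the path from $xc$ down to $v$.
It suffices to show that this path has at most one node other than $v$.
As $v=N(ub)$, such a node is a proper ancestor of $ub$.
So it has the form $z\cut{b}{|z|}$ with $x\preceq z\prec u$.
Here $z$ is equivalent to $u$, so it is not a node for $w$, nor, by Lemma~\ref{lem:append}, for $w[1:|w|-1]$.
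Lemma~\ref{lem:key}, applied to these two texts, gives two facts.
First, $\cut{b}{|z|}=\infty$, so $b>|z|$ and $c=\infty$.
Second, the only child $z'$ of $z$ can be extended by the number $|z|+1$.
As $N(z')=u$, the first claim shows that $|z|+1$ is a label of $u$, and it belongs to $B$ because it exceeds $\ell$.
By the minimality of $b$ we get $|z|+1=b$.
Thus the node in question has length $b$, and there is at most one.
\end{proof}

Let $\trans(u,\ell,c)$ return $N(xc)$ by this rule, or $\Null$ if $B=\emptyset$.
It takes $O(\log(|\Pi|+|\Sigma|))$ time: if $c\ne\infty$ then $B\subseteq\{c\}$, and if $c=\infty$ then $\min B$ is the least label in $\calN$ above $\ell$.

For reporting occurrences, we mark the nodes that are prefixes, and we keep at each node a doubly linked list of the suffix links entering it.

\begin{theorem}\label{thm:match}
With $\PDAWG(T)$, the $\occ$ substrings of $T$ that p-match $P$ can be reported in $O(|P|\log(|\Pi|+|\Sigma|)+\occ)$ time.
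\end{theorem}
\begin{proof}
Starting from $\varepsilon$, at most $|P|$ calls of $\trans$ find $N(\enc{P})$ or show that $\occ=0$.
The end positions of $\enc{P}$ are the lengths of the marked nodes in the subtree of $N(\enc{P})$ in the tree of suffix links.
By Lemma~\ref{lem:tree}, every unmarked node of this subtree has at least two children, so the subtree has fewer than $2\occ$ nodes.
\end{proof}

\subsection{The number of nodes and edges}

\begin{theorem}\label{thm:size}
If $n=|T|\ge3$, then $\PDAWG(T)$ has at most $2n-1$ nodes and $3n-4$ edges.
Both bounds are attained.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:append}, appending a character adds at most two nodes, and only one if $y$ is a prefix.
The latter holds for the first two characters, so $|V|\le2n-1$ for all $n\ge2$.
Let $w=\enc{T}$ and $k=|F(w)|$.
If $k=0$, the last character also added only one node, so $|V|\le2n-2$.
Hence $|V|-k\le2n-2$ in every case.

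Now arrange the factors in a trie, where the parent of $xb$ is $x$.
A node $v$ has the same out-degree $\deg(v)$ in this trie as in the PDAWG.
A leaf of the trie has $n$ as its only end position, so it is one of the $n-k$ factors equivalent to $w$.
In any rooted tree, the sum of $\deg(x)-1$ over the internal vertices $x$ is one less than the number of leaves.
Therefore
\[
|E|-(|V|-1)=\sum_{v\in V\setminus\{w\}}(\deg(v)-1)\le n-k-1,
\]
which gives $|E|\le(|V|-k)+n-2\le3n-4$.

The static strings of Blumer et al.~\cite{Blumer85} attain the bounds.
The nodes for $\ta\tb^{n-1}$ are its $n+1$ prefixes and $\tb,\dots,\tb^{n-2}$.
For $\ta\tb^{n-2}\mathtt{c}$, the root has three edges, the other $n-1$ proper prefixes have one each, and $\tb,\dots,\tb^{n-3}$ have two each.
\end{proof}

\section{Online construction of PDAWGs}\label{sec:online}

Algorithm~\ref{alg:main} carries out Lemma~\ref{lem:append} once per character, in a \emph{round} of three phases.
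\emph{Search} locates $y$, \emph{Split} makes it a node, and \emph{Connect} adds the node $wa$ and updates the edges.
By convention, $\trans(\top,-1,c)$ returns the root for every $c$.

\begin{algorithm2e}[t]
\caption{Online construction of $\PDAWG(T)$\label{alg:main}}
Create $\top$ with $\len(\top)=-1$ and the root with length $0$ and suffix link $\top$\;
$\sink\gets$ the root\;
\ForEach{character $a$ of $\enc{T}$, from left to right}{
  \tcp{Search}
  $u\gets F(\sink)$ and $\ell\gets\len(u)$\;
  \While{$\trans(u,\ell,\cut{a}{\ell})=\Null$}{
    $\ell\gets\ell-1$\;
    \lIf{$\ell=\len(F(u))$}{$u\gets F(u)$}
  }
  $v\gets\trans(u,\ell,\cut{a}{\ell})$, $k\gets\ell+1$ and $y\gets v$\;
  \tcp{Split}
  \If{$\len(v)>k$}{
    $y\gets$ a new node of length $k$\;
    \lForEach{$c\in\{\,\cut{b}{k}\mid b\text{ is a label of }v\,\}$}{$\child(y,c)\gets\trans(v,k,c)$}
    $F(y)\gets F(v)$ and $F(v)\gets y$\;
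  }
  \tcp{Connect}
  $u\gets\sink$\;
  $\sink\gets$ a new node of length $\len(u)+1$ with suffix link $y$\;
  \While{$u\ne\top$ and $\len(u)\ge\len(F(y))$}{
    $\child(u,\cut{a}{\len(u)})\gets$ ($\sink$ if $\len(u)\ge k$, and $y$ otherwise)\;
    $u\gets F(u)$\;
  }
}
\end{algorithm2e}

\begin{lemma}\label{lem:correct}
A round that starts with $\PDAWG(w)$ and $\sink=w$ ends with $\PDAWG(wa)$ and $\sink=wa$.
\end{lemma}
\begin{proof}
Let $y$ be as in Lemma~\ref{lem:append}.
By (P1), $y$ is the longest factor of $w$ of the form $x\cut{a}{|x|}$ with $x\preceq w$, or is $\varepsilon$ if there is none.
If $x$ is longer than $F(w)$, its only end position is $|w|$, so it cannot be extended.
Search tests the other $x$ in order of decreasing length, keeping $\ell=|x|$ and $u=N(x)$.
By Lemma~\ref{lem:trans} and the convention for $\top$, it ends with $k=|y|$ and $v=N(y)$.

Split therefore creates a node exactly when $y\notin V$.
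Its calls of $\trans$ precede any change to the old graph, so by Lemma~\ref{lem:trans} the new node receives the edges $(y,c,N(yc))$ for all factors $yc$ of $w$.
Once the new sink is created, the nodes and suffix links are those of $\PDAWG(wa)$, by Lemma~\ref{lem:append}.
At this point the edges are the triples $(u,b,N(ub))$ with $u\in V'$ and $ub$ a factor of $w$.

By the formula for $N'$, an edge $(u,b,N'(ub))$ can be missing or have a wrong target only if $ub\preceq wa$ and $|ub|>|F'(y)|$.
By (P1), this means that $u\preceq w$, $b=\cut{a}{|u|}$ and $|u|\ge|F'(y)|$.
Connect follows the new suffix links from $w$, so it visits exactly these nodes $u$.
For each of them it assigns the target given by the formula.
\end{proof}

\begin{example}
Let $w=\enc{\mathtt{xaxaya}}=\infty\ta2\ta\infty\ta$, and append the static character $\ta$; this update is also illustrated in~\cite{Nak22}.
The suffix links from $w$ lead through $\ta\infty\ta$ and $\infty\ta$ to $\varepsilon$.
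Search fails for $\ell=3,2,1$ and succeeds for $\ell=0$, so $y=\ta$ and $v=\infty\ta$.
The labels $2$ and $\infty$ of $v$ both truncate to $\infty$, and Split gives $y$ one edge, to $F(\infty\ta2)=\ta\infty$.
Connect adds edges to the new sink from $w$, $\ta\infty\ta$, $\infty\ta$ and $y$, and redirects the $\ta$-edge of the root to $y$.
\end{example}

\subsection{Running time}

Let $m_i$ be the number of iterations of the loop of Connect in round $i$.

\begin{lemma}\label{lem:walk}
There are integers $d_1,\dots,d_n\ge0$ with sum at most $n$ such that $m_i\le|\Pi|+3+d_i$ for all $i$.
\end{lemma}
\begin{proof}
Let $V_i$ be the node set after round $i$, and let $0\le p\le i$.
Call the position $p$ \emph{open} at time $i$ if $p\ge1$ and $T[p]$ is a parameter that does not occur in $T[p+1:i]$.
At most $|\Pi|$ positions are open at any time.
Call $p$ \emph{alive} at time $i$ if it is open or $\enc{T[p+1:i]}\in V_i$.

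We claim that a position $p<i$ that is alive at time $i$ was alive at time $i-1$.
This is clear if $p$ is open at time $i$, or if $x=\enc{T[p+1:i-1]}$ is in $V_{i-1}$.
Otherwise Lemma~\ref{lem:key} applies to $xc=\enc{T[p+1:i]}$.
Since $x$ is not a prefix, we have $p\ge1$, and the only child of $x$ is $x'=\enc{T[p:i-1]}$.
The lemma says that $x'$ followed by the number $|x'|$ is a pv-string, so by (P2) the position $p$ is open at time $i-1$.
This proves the claim.

Let $d_i$ count the positions that are alive at time $i-1$ but not at time $i$.
By the claim, each of the positions $0,\dots,n-1$ is counted at most once, so $\sum_i d_i\le n$.

In round $i$, Connect visits nodes $u=\enc{T[p+1:i-1]}$ for $m_i$ distinct positions $p$.
Each such $u$ is in $V_{i-1}$, unless it is $y$.
Each $\enc{T[p+1:i]}$ is a pv-suffix of $wa$ longer than $F'(y)$, so it is not in $V_i$, unless it is $y$ or $wa$.
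Apart from these three exceptions, $p$ is alive at time $i-1$, and at time $i$ it is either open or no longer alive.
\end{proof}

\begin{theorem}\label{thm:online}
Algorithm~\ref{alg:main} reads a p-string $T$ of length $n$ from left to right and maintains the PDAWG of the prefix read so far, in $O(n|\Pi|\log(|\Pi|+|\Sigma|))$ total time and $O(n)$ space.
\end{theorem}
\begin{proof}
Correctness is Lemma~\ref{lem:correct}.
Nodes are never deleted, and edges are only created or redirected.
By Theorem~\ref{thm:size}, $O(n)$ of each are created, and the space is $O(n)$.
The marks and lists used in Theorem~\ref{thm:match} need constant time per round.

It remains to count steps, each costing $O(\log(|\Pi|+|\Sigma|))$.
In Search, $\ell$ starts at $|F(w)|$ and ends at $|F'(wa)|-1$, so the decrements telescope to at most $n$ in total.
In Split, we scan the labels of $v$ in increasing order and stop after the first one that truncates to $\infty$.
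Each label scanned then creates an edge, which gives $O(n)$ steps in total.
Connect takes $\sum_i m_i\le(|\Pi|+4)n$ iterations, by Lemma~\ref{lem:walk}.
\end{proof}

\section{Removing the factor \texorpdfstring{$|\Pi|$}{|Pi|}}\label{sec:faster}

Only the redirections in Connect can take more than $O(n)$ steps.
We perform them in bulk by splitting sorted sets of incoming edges, following Inenaga~\cite{Inenaga20}.
In place of his balanced trees we use lists and relabel the smaller part, a standard device (see, e.g.,~\cite{EvenShiloach81}).
Lemma~\ref{lem:walk} keeps the resulting logarithm at $\log|\Pi|$ rather than $\log n$.

\begin{theorem}\label{thm:faster}
$\PDAWG(T)$ can be maintained online in $O(n\log(|\Pi|+|\Sigma|))$ total time and $O(n)$ space, with constant-time access from each edge to its target.
\end{theorem}
\begin{proof}
By (P1), the sources of the edges into a node $t$ are pv-suffixes of $t[1:|t|-1]$.
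Keep these edges in a doubly linked list $\In(t)$, sorted by increasing length of the source.
Each edge stores that length and points to the header of its list, and the header and $t$ point to each other.

A new edge can be placed in constant time.
The edges into the new sink are created in order of decreasing source length.
An edge $(y,c,t)$ created by Split is computed by $\trans$ from some edge $(v,b,t_0)$.
If $t=t_0$, it goes immediately before that edge, as no node lies between $y$ and $v$.
If $t=F(t_0)$, then $t\prec vb$, so all earlier sources in $\In(t)$ are proper ancestors of $v$.
They are shorter than $y$, and the new edge goes last.

Now stop the loop of Connect as soon as $\len(u)<k$.
Every iteration that remains creates an edge, so there are $O(n)$ of them.
If $y$ is an old node, the omitted iterations change nothing.
If $y$ is new, they redirect the edges $(u,b,v)$ with $ub\preceq y$, which are those of $\In(v)$ with $|u|<k$.
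Suppose there are $r$ such edges and $r'$ other edges in $\In(v)$.
Scan the list from both ends in turn until the boundary is found, give the shorter part a new header, and attach the two headers to $y$ and $v$.
This takes $O(1+s)$ time, where $s=\min\{r,r'\}$.
It remains to bound the sum of $s$ over all rounds.

Let $\kappa=2(|\Pi|+3)$.
In round $i$ we have $r\le m_i\le\kappa/2+d_i$ by Lemma~\ref{lem:walk}.
So $r>\kappa$ implies $s\le r<2d_i$, and such rounds contribute at most $2n$.

For the other rounds, give each edge in a list of size $h$ the weight $\log_2\min\{h,2\kappa\}$.
Adding an edge to a list of size $h\geq1$ raises the total weight by at most
$\log_2(2\kappa)+h\log_2(1+1/h)\le\log_2(2\kappa)+2$,
and a split raises no weight.
In a split with $1\le s\le\kappa$, each of the $s$ edges in the shorter part goes from weight at least $\log_2(2s)$ to weight $\log_2 s$.
The total weight thus drops by at least $s$.
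It starts at zero and is never negative, so these rounds contribute $O(n\log\kappa)$.
\end{proof}

\section{Concluding remarks}

We have derived the query time, the exact size bounds and the online construction of PDAWGs from the usual tree of factors and Lemma~\ref{lem:key}.
The same argument, with lists of incoming edges, gives the $O(n\log(|\Pi|+|\Sigma|))$ construction time known for ordinary DAWGs.

Theorem~\ref{thm:faster} avoids redirecting edges one by one, and it does not reduce the number of edges whose target changes.
Lemma~\ref{lem:walk} bounds that number by $(|\Pi|+4)n$.
Nakashima et al.~\cite{Nak22} found no text that needs $\Omega(n|\Pi|)$ such changes, and we do not know whether one exists.

\begin{thebibliography}{99}

\bibitem{Baker93}
B.~S. Baker.
A theory of parameterized pattern matching: algorithms and applications.
In \emph{Proc.\ STOC 1993}, pages 71--80.

\bibitem{Baker96}
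B.~S. Baker.
Parameterized pattern matching: algorithms and applications.
\emph{J. Comput. Syst. Sci.}, 52(1):28--42, 1996.

\bibitem{Blumer85}
A.~Blumer, J.~Blumer, D.~Haussler, A.~Ehrenfeucht, M.~T. Chen, and J.~Seiferas.
The smallest automaton recognizing the subwords of a text.
\emph{Theor. Comput. Sci.}, 40:31--55, 1985.

\bibitem{Crochemore86}
M.~Crochemore.
Transducers and repetitions.
\emph{Theor. Comput. Sci.}, 45:63--86, 1986.

\bibitem{EvenShiloach81}
S.~Even and Y.~Shiloach.
An on-line edge-deletion problem.
\emph{J. ACM}, 28(1):1--4, 1981.

\bibitem{Inenaga20}
S.~Inenaga.
Pointer-machine algorithms for fully-online construction of suffix trees and DAWGs on multiple strings.
arXiv:2005.00681, 2020.

\bibitem{Iseri24}
K.~Iseri, T.~I, D.~Hendrian, D.~K\"oppl, R.~Yoshinaka, and A.~Shinohara.
Breaking a barrier in constructing compact indexes for parameterized pattern matching.
In \emph{Proc.\ ICALP 2024}, LIPIcs 297, article 89.

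\bibitem{KimCho21}
S.-H. Kim and H.-G. Cho.
Simpler FM-index for parameterized string matching.
\emph{Inf. Process. Lett.}, 165:106026, 2021.

\bibitem{Kosaraju95}
S.~R. Kosaraju.
Faster algorithms for the construction of parameterized suffix trees.
In \emph{Proc.\ FOCS 1995}, pages 631--637.

\bibitem{Nak20}
K.~Nakashima, N.~Fujisato, D.~Hendrian, Y.~Nakashima, R.~Yoshinaka, S.~Inenaga, H.~Bannai, A.~Shinohara, and M.~Takeda.
DAWGs for parameterized matching: online construction and related indexing structures.
In \emph{Proc.\ CPM 2020}, LIPIcs 161, pages 26:1--26:14.

\bibitem{Nak22}
K.~Nakashima, N.~Fujisato, D.~Hendrian, Y.~Nakashima, R.~Yoshinaka, S.~Inenaga, H.~Bannai, A.~Shinohara, and M.~Takeda.
Parameterized DAWGs: efficient constructions and bidirectional pattern searches.
\emph{Theor. Comput. Sci.}, 933:21--42, 2022. arXiv:2002.06786.

\bibitem{Shibuya04}
T.~Shibuya.
Generalization of a suffix tree for RNA structural pattern matching.
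\emph{Algorithmica}, 39(1):1--19, 2004.

\bibitem{Ukkonen95}
E.~Ukkonen.
On-line construction of suffix trees.
\emph{Algorithmica}, 14:249--260, 1995.

\bibitem{Weiner73}
P.~Weiner.
Linear pattern matching algorithms.
In \emph{Proc.\ 14th Symposium on Switching and Automata Theory}, pages 1--11, 1973.

\end{thebibliography}
\end{document}
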